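\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\Id}{{\rm Id}}
\newcommand{\LL}{\mathbb L^{\infty,p}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Heat-conducting fluids with discontinuous densities]{A short proof of local well-posedness for viscous heat-conducting fluids with discontinuous densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier-Stokes-Fourier system; discontinuous density; maximal regularity; striated regularity; Lagrangian coordinates.}

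\begin{abstract}
Fanelli and Mart\'inez-Martini recently proved that the Navier-Stokes-Fourier system in $\R^d$, $d\geq2$, is locally well-posed for bounded densities with striated regularity. We obtain their theorem from one application of the contraction principle to the Lagrangian velocity. The proof needs neither regularised solutions nor compactness, and the striated estimate is reduced to a div-curl identity.

The contraction estimate also gives uniqueness for all the data covered by the existence statement, which removes the additional assumptions of the original result. One time-continuity assertion of that result fails at $t=0$: we give a counterexample and prove a corrected version.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper gives a short proof of a theorem of Fanelli and Mart\'inez-Martini \cite{FM} on viscous, compressible and heat-conducting flows whose density may jump across an interface.

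\subsection{The system of equations}

Let $d\geq2$. The density $\rho$, the velocity $u$ and the temperature $\theta$ solve the \emph{Navier-Stokes-Fourier system}
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0\\
&\pa_t(\rho u)+\dv(\rho u\otimes u)+\mc Lu+\nabla P(\rho,\theta)=0\\
&\pa_t(\rho\theta)+\dv(\rho\theta u)+\pi_1(\rho)\,\theta\dv u-\kappa\Delta\theta=\mc B(\nabla u)
\end{aligned}\right.
\end{equation}
in $[0,T]\times\R^d$, with initial datum $(\rho_0,u_0,\theta_0)$. Here $\nabla u=(\pa_ju^i)_{i,j}$ is the Jacobian matrix and
\begin{gather*}
\mc L=-\mu\Delta-(\lambda+\mu)\nabla\dv,\qquad P(\rho,\theta)=\pi_0(\rho)+\theta\,\pi_1(\rho),\\
\mc B(H)=\lambda(\tr H)^2+\mu|H|^2+\mu\tr(H^2).
\end{gather*}
The constants $\kappa$, $\mu$ and $\nu:=\lambda+2\mu$ are positive, the functions $\pi_0$ and $\pi_1$ are smooth, and $\pi_0(1)=0$.

\subsection{Overview of the literature}

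The theory of strong solutions to \eqref{NSF}, from Nash \cite{Nash} and Matsumura and Nishida \cite{MN} to the critical framework of Chikami and Danchin \cite{CD}, requires a continuous density. The weak solutions of Hoff \cite{H97} and Feireisl \cite{Fe} allow jumps, but those works do not provide uniqueness.

More is known for barotropic flows. Hoff \cite{H95,H02,H06} constructed discontinuous solutions and, under further restrictions, studied their interfaces and their uniqueness. Danchin, Fanelli and Paicu \cite{DFP} proved local well-posedness for general pressure laws by combining maximal regularity with Chemin's striated regularity \cite{Ch91,Ch93}. Global solutions and two-fluid models were then treated by Liao and Zodji \cite{LZo} and Zodji \cite{Zo}. On the two-dimensional torus, Pescatore and Violini \cite{PV} have obtained uniqueness without striated regularity.

The work \cite{FM} extends \cite{DFP} to system \eqref{NSF}. Chen and Zhong \cite{CZ} have since constructed global density patches of small energy for ideal gases in $\R^3$. Their data satisfy compatibility conditions, so their result does not contain that of \cite{FM}.

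\subsection{Goal of the study}

In \cite{FM}, existence follows from coupled \textsl{a priori} estimates, which use the stationary striated inequalities of \cite{DFP}, from several successive approximations of the data, and from Lions's compactness argument for the density. Uniqueness is proved separately, by an $L^2$ stability estimate. Closing that estimate takes an iterated improvement of time integrability, hence smoother data and a narrower range of exponents.

Our goal is to replace both parts by a single fixed point argument. We use no result of \cite{FM} or \cite{DFP}. Besides basic facts on function spaces and Lipschitz flows, we rely only on maximal regularity for the heat equation, complex interpolation and the commutator lemma for mollifiers.

\subsection{Main result}

For $p>d$, let $\LL$ be the space of bounded continuous vector fields $X$ with $\nabla X\in L^p$, normed by $\|X\|_{L^\infty}+\|\nabla X\|_{L^p}$. For such $X$ and $f\in L^p_{\rm loc}$, set $\pa_Xf:=\dv(fX)-f\dv X$. A family $\mc X=(X_\alpha)_{1\leq\alpha\leq m}$ in $\LL$ is \emph{non-degenerate} if
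\[
I(\mc X):=\inf_{x\in\R^d}\ \max_{\alpha_1<\dots<\alpha_{d-1}}\big|X_{\alpha_1}(x)\wedge\dots\wedge X_{\alpha_{d-1}}(x)\big|^{1/(d-1)}>0 .
\]
We write $f\in\mathbb L^p_{\mc X}$ if $f\in L^\infty$ and $\pa_Xf\in L^p$ for all $X\in\mc X$. For Besov spaces we refer to \cite{BCD}. As in \cite{FM}, an element of a homogeneous Besov space is the sum in $\mc S'$ of its dyadic blocks $\dot\Delta_j$. We abbreviate $L^\sigma([0,T];E)$ to $L^\sigma_T(E)$.

\begin{thm}\label{th:main}
Let $d\geq2$ and assume that
\begin{equation}\label{hyp}
d<p<\infty,\qquad 1-\frac d{2p}<\frac1r<1-\frac d{4p},\qquad \frac2r-1<\frac1s<\frac1r .
\end{equation}
Let $p_0\in\,]p,\infty]$ be such that the first of the following numbers is positive:
\[
\frac1{r_0}:=\frac1r+\frac d{2p}-\frac d{2p_0}-1,\qquad \frac1{r_1}:=\frac1r-\frac12,\qquad \frac1{r_*}:=1-\frac d{2p}.
\]

\noindent\textsc{Existence.} There is $\veps_0>0$ with the following property. Let $0<\veps\leq\veps_0$ and suppose that
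\begin{itemize}
\item $\rho_0-1\in L^p\cap L^\infty$, $\|\rho_0-1\|_{L^\infty}\leq\veps$, and $\rho_0\in\mathbb L^p_{\mc X_0}$ for a non-degenerate family $\mc X_0=(X_{0,\alpha})_{1\leq\alpha\leq m}$ in $\LL$;
\item $\theta_0\in B^{2-2/s}_{p/2,s}\cap L^p$;
\item $w_0:=u_0-v_0\in\dot B^{2-2/r}_{p,r}$, where $v_0:=-\nu^{-1}\nabla(\Id-\Delta)^{-1}P(\rho_0,\theta_0)$.
\end{itemize}
Then, for some $T>0$, system \eqref{NSF} has a weak solution on $[0,T]\times\R^d$ with this datum, such that $\|\rho-1\|_{L^\infty_T(L^\infty)}\leq4\veps$ and, for all $q\in[p,\infty[\,$:
\begin{enumerate}
\item $\rho-1\in L^\infty_T(L^\infty)\cap\mc C([0,T];L^q)$;
\item $\theta\in\mc C([0,T];B^{2-2/s}_{p/2,s}\cap L^p)$ and $\pa_t\theta,\nabla^2\theta\in L^s_T(L^{p/2})$;
\item $v:=-\nu^{-1}\nabla(\Id-\Delta)^{-1}P(\rho,\theta)$ belongs to $\mc C([0,T];W^{1,p})\cap\mc C(\,]0,T];W^{1,q})$;
\item $w:=u-v$ belongs to $\mc C([0,T];\dot B^{2-2/r}_{p,r})\cap L^{r_0}_T(L^{p_0})$, with $\nabla w\in L^{r_1}_T(L^p)$ and $\pa_tw,\nabla^2w\in L^r_T(L^p)$;
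\item $\nabla u\in L^1_T(L^\infty)$.
\end{enumerate}
The field $u$ has a unique flow $\psi_u$, whose gradient is bounded. For all $t\in[0,T]$, the fields $X_{t,\alpha}:=(\pa_{X_{0,\alpha}}\psi_u)(t,\psi_u^{-1}(t,\cdot))$ form a non-degenerate family $\mc X_t$ in $\LL$, and $\rho(t)\in\mathbb L^p_{\mc X_t}$. Finally, $v\in\mc C([0,T];W^{1,q})$ for all $q\in[p,\infty[$ whenever
\begin{equation}\label{extra}
w_0\in B^{d/p}_{p,r_*}\qquad\mbox{and}\qquad\theta_0\in B^{d/p}_{p/2,r_*}\cap L^\infty .
\end{equation}

\noindent\textsc{Uniqueness.} Every weak solution on $[0,T']$, $T'\leq T$, which has the same datum and satisfies {\rm(1)--(5)} on that interval coincides with this one. No further assumption on the datum or on the exponents is needed.
\end{thm}

Let us compare this statement with Theorem 1.1 of \cite{FM}.

\begin{rmk}\label{r:stronger}
In \cite{FM}, existence also requires $1/r+(1+d/p)/(2s)<3/2$. Uniqueness further requires
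\begin{equation}\label{FMu}
2d<p\leq4d,\qquad \frac1r>\frac78,\qquad w_0\in B^{2-2/\mathsf R}_{p,\mathsf R},\qquad\theta_0\in B^{2-2/\mathsf S}_{p/2,\mathsf S},
\end{equation}
with $1/\mathsf R=4/r-3$ and $1/\mathsf S=2/r-7/4$. Theorem \ref{th:main} dispenses with all these conditions.
\end{rmk}

\begin{rmk}\label{r:false}
There is one assertion of \cite{FM} which we do not prove as printed, namely that $v\in\mc C([0,T];W^{1,q})$ for every $q\in[p,\infty[$ under the existence hypotheses alone. It is false, because $v_0$ need not belong to $W^{1,q}$: see Appendix \ref{app}. By item (3), the assertion can fail only at $t=0$ and for $q>p$. It holds as printed under \eqref{FMu}. Indeed, in that case $2-2/\mathsf R>2d/p$ and $2-2/\mathsf S>3/2>2d/p$, so \eqref{extra} is satisfied.
\end{rmk}

\subsection{Strategy of the proof}

The only unknown of our iteration is the Lagrangian velocity $\ol u$. It determines the flow, the density and the family $\mc X_t$ by explicit formulas. We solve two linear parabolic equations in Eulerian variables, first for the temperature and then for a new velocity $U$, and we pull $U$ back to a field $\ol U$.

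The main point is the choice of the norm in which $\ol u\mapsto\ol U$ contracts. Maximal regularity places the velocity gradient in $L^{r_1}_T(L^p)\cap L^a_T(L^\infty)$, where $1/a=1/r_1+d/(2p)$. The upper bound on $1/r$ in \eqref{hyp} says exactly that $1/a+1/r_1<1$. We measure the gradient of a difference $\de\ol u$ in $L^a_T(L^p)$. The error $\nabla\ol u\int_0^t\nabla\de\ol u$ produced by the change of variables is then small in that same space. The error $\nabla\ol u\,\nabla\de\ol u$ produced by viscous heating lies in $L^b_T(L^{p/2})$ for some $b>1$. Thus the bounds needed for existence already suffice for stability.

Several ingredients come from earlier work. The splitting $u=v+w$ originates in the effective flux of \cite{H95} and the effective velocity of \cite{Ha}. We use it, together with the equation for the pressure, as in \cite{DFP,FM}. Treating $(\rho-1)\pa_t$ as a perturbation follows \cite{HPZ}. Lagrangian coordinates are used for uniqueness in \cite{H06,DFP,FM} and for constructing solutions in \cite{Da,CD,Zo,LZo}. Contraction in a weak norm on a ball of a strong norm is a classical device \cite{Ka}. So is the transposition and interpolation method \cite{LM} behind Lemma \ref{l:div}; see \cite{Xu} for other estimates on the Lam\'e system with rough density. Lemma \ref{l:stri} is a version of the stationary estimates of \cite{DFP}. Its principle, that ellipticity recovers the normal derivative from the tangential ones, goes back to \cite{Ch93,GSR}; see \cite{PZ,LZi} for related estimates in Sobolev spaces.

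\subsection*{Outline of the paper}
Section \ref{s:tools} collects the linear tools. In Section \ref{s:apriori} we define the iteration and find an invariant ball. Section \ref{s:ex} contains the contraction estimate and the proof of existence, and Section \ref{s:un} the proof of uniqueness. Appendix \ref{app} gives the counterexample announced in Remark \ref{r:false}.

\section{Functional analysis toolbox}\label{s:tools}

We present in turn the parabolic estimates, the striated estimate and the change of variables. Throughout, $0<T\leq1$, and $C$ denotes constants which depend neither on $T$ nor on the initial datum. Spaces such as $L^\sigma_T(L^\infty)$ are understood as mixed-norm spaces of jointly measurable functions. Thanks to \eqref{hyp}, we can fix $a$ and $b$ with
\begin{equation}\label{ab}
\frac1a=\frac1{r_1}+\frac d{2p},\qquad\frac1a+\frac1{r_1}<\frac1b<1,
\end{equation}
and we have
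\begin{equation}\label{order}
1<r<a<2<r_1,\qquad r<s<r_1/2,\qquad r<r_*<\min\{2,r_1/2\}.
\end{equation}
Since $p>d$, we also have $W^{1,p}\hookrightarrow L^\infty$, $W^{1,p/2}\hookrightarrow L^p$ and $L^{p/2}\hookrightarrow W^{-1,p}$. We use these embeddings freely, as well as the fact that $(\Id-\Delta)^{-1}$ maps $W^{k,q}$ into $W^{k+2,q}$ for $k\in\mathbb Z$ and $1<q<\infty$.

\subsection{Maximal regularity}

For $1<\sigma,q<\infty$, set $E^{\sigma,q}:=W^{1,\sigma}([0,T];L^q)\cap L^\sigma_T(W^{2,q})$. We use two classical facts, for which see \cite[Chapters 3 and 6]{PS}. First,
\begin{equation}\label{trace}
E^{\sigma,q}\subset\mc C([0,T];B^{2-2/\sigma}_{q,\sigma}),
\end{equation}
and we equip $E^{\sigma,q}$ with the norm $\|z(0)\|_{B^{2-2/\sigma}_{q,\sigma}}+\|\pa_tz\|_{L^\sigma_T(L^q)}+\|z\|_{L^\sigma_T(W^{2,q})}$. Second, for $c>0$, the map $z\mapsto(\pa_tz-c\Delta z,z(0))$ is an isomorphism from $E^{\sigma,q}$ onto $L^\sigma_T(L^q)\times B^{2-2/\sigma}_{q,\sigma}$, whose inverse is bounded uniformly in $T\leq1$. The same holds for $\pa_t+\mc L$, which the Helmholtz decomposition splits into two heat operators.

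From now on, $\mc A$ stands for $-\kappa\Delta$ or $\mc L$. Treating $(\rho-1)\pa_t+K$ by a Neumann series gives the next lemma, which fixes the value of $\veps_0$.

\begin{lemma}\label{l:MR}
There is $\veps_0\in\,]0,1/8]$ such that the following holds for $\sigma\in\{r,s,r_*,a,a',b\}$ and $q\in\{p,p/2,p',(p/2)'\}$. If $\|\rho-1\|_{L^\infty_T(L^\infty)}\leq4\veps_0$ and $K:E^{\sigma,q}\to L^\sigma_T(L^q)$ is linear with norm at most $\veps_0$, then the problem
\[
\rho\,\pa_tz+\mc Az+Kz=f\in L^\sigma_T(L^q),\qquad z(0)=z_0\in B^{2-2/\sigma}_{q,\sigma}
\]
has a unique solution in $E^{\sigma,q}$, and $\|z\|_{E^{\sigma,q}}\leq C\big(\|z_0\|_{B^{2-2/\sigma}_{q,\sigma}}+\|f\|_{L^\sigma_T(L^q)}\big)$.
\end{lemma}

Lower order derivatives are controlled by the usual parabolic embedding.

\begin{lemma}\label{l:emb}
Let $k\in\{0,1\}$, $q\leq\tilde q\leq\infty$ and $\sigma<\tilde\sigma<\infty$ satisfy
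\[
\frac k2+\frac d2\Big(\frac1q-\frac1{\tilde q}\Big)\leq\beta:=1+\frac1{\tilde\sigma}-\frac1\sigma .
\]
Then $E^{\sigma,q}\hookrightarrow L^{\tilde\sigma}_T(W^{k,\tilde q})$, uniformly in $T\leq1$.
\end{lemma}

\begin{proof}
Extend $z\in E^{\sigma,q}$ to $t\in[-1,0]$ by $(1+t)e^{-t\Delta}z(0)$. Then $g:=\pa_tz-\Delta z$ has norm at most $C\|z\|_{E^{\sigma,q}}$ in $L^\sigma([-1,T];L^q)$. By Duhamel's formula,
\[
\|z(t)\|_{W^{k,\tilde q}}\leq C\int_{-1}^t(t-\tau)^{-\beta}\|g(\tau)\|_{L^q}\,d\tau .
\]
As $0<\beta<1$, the Hardy-Littlewood-Sobolev inequality gives the result.
\end{proof}

In particular,
\begin{align}
E^{r,p}&\hookrightarrow L^{r_1}_T(W^{1,p})\cap L^a_T(W^{1,\infty})\cap L^{r_0}_T(L^{p_0}),\label{emb-u}\\
E^{s,p/2}\hookrightarrow E^{r,p/2}&\hookrightarrow L^{r_1}_T(W^{1,p/2})\cap L^a_T(W^{1,p}).\label{emb-T}
\end{align}

When the density does not depend on time, right-hand sides in divergence form are also allowed.

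\begin{lemma}\label{l:div}
Let $\|\rho_0-1\|_{L^\infty}\leq\veps_0$ and $q\in\{p,p/2\}$. If $z\in W^{1,1}([0,T];L^q)$ satisfies $z(0)=0$ and $\rho_0\pa_tz+\mc Az=\dv G+h$ in the sense of distributions, then
\[
\|z\|_{L^a_T(W^{1,q})}\leq C\big(\|G\|_{L^a_T(L^q)}+\|h\|_{L^b_T(L^q)}\big).
\]
\end{lemma}

\begin{proof}
Since $1<b<a<2$, Lemma \ref{l:emb} gives $E^{b,q}\hookrightarrow L^a_T(W^{1,q})$. Subtracting from $z$ the solution in $E^{b,q}$ with source $h$ and zero datum, we may assume that $h=0$.

By Lemma \ref{l:MR} and time reversal, $-\rho_0\pa_t+\mc A$ is an isomorphism from $\mc Y:=\{\phi\in E^{a',q'}:\phi(T)=0\}$ onto $L^{a'}_T(L^{q'})$. Its inverse, with values in $L^{a'}_T(W^{2,q'})$, is bounded uniformly in $T$. By duality, for each $f\in L^a_T(W^{-2,q})$ there is a unique $Sf\in L^a_T(L^q)$ such that
\[
\int_0^T\!\!\int_{\R^d}Sf\cdot(-\rho_0\pa_t\phi+\mc A\phi)=\int_0^T\langle f,\phi\rangle\qquad\mbox{for all }\phi\in\mc Y .
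\]
It is enough to check this identity on the dense subspace $\mc C^\infty_c([0,T[\,\times\R^d)$. Hence $z=S\dv G$, and for $f\in L^a_T(L^q)$ the function $Sf$ is the solution with zero datum given by Lemma \ref{l:MR}. Therefore
\[
S:L^a_T(W^{-2,q})\to L^a_T(L^q)\qquad\mbox{and}\qquad S:L^a_T(L^q)\to L^a_T(W^{2,q})
\]
are bounded uniformly in $T$. Now $[L^a_T(W^{k,q}),L^a_T(W^{k+2,q})]_{1/2}=L^a_T(W^{k+1,q})$, by \cite[Theorems 5.1.2 and 6.4.5]{BL}. So $S$ is bounded from $L^a_T(W^{-1,q})$ to $L^a_T(W^{1,q})$.
\end{proof}

\subsection{Striated regularity}

Let $X\in\LL$, and let $f\in L^\infty$ be vector-valued with $\pa_Xf\in L^p$. The commutator lemma \cite[Lemma II.1]{DL} states that the mollifications $f_n$ of $f$ satisfy $X\cdot\nabla f_n\to\pa_Xf$ in $L^1_{\rm loc}$. Consequently,
\begin{equation}\label{chain}
\pa_X\Psi(f)=\Psi'(f)\,\pa_Xf\qquad\mbox{for all }\Psi\in\mc C^1 .
\end{equation}
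The only other fact we need is the following one.

\begin{lemma}\label{l:stri}
Let $\mc X$ be a non-degenerate family in $\LL$, let $g\in L^p\cap\mathbb L^p_{\mc X}$ and $\phi:=(\Id-\Delta)^{-1}g$. Then
\[
\|\nabla^2\phi\|_{L^\infty}+\sum_{X\in\mc X}\|\pa_X\nabla\phi\|_{W^{1,p}}\leq C_{\mc X}\,N,\qquad N:=\|g\|_{L^p\cap L^\infty}+\sum_{X\in\mc X}\|\pa_Xg\|_{L^p},
\]
where $C_{\mc X}$ depends only on $d$, $p$, $m$ and on upper bounds for $1/I(\mc X)$ and the norms $\|X\|_{\LL}$.
\end{lemma}

\begin{proof}
For all $q\in[p,\infty[$ we have $\|\phi\|_{W^{2,q}}\leq C_qN$. Fix $X\in\mc X$ and set $Y:=\pa_X\nabla\phi=(\nabla^2\phi)X$. Mollifying $\phi$ shows that $\pa_iY^j=\pa_X\pa_i\pa_j\phi+\pa_iX\cdot\nabla\pa_j\phi$ in the sense of distributions. Since $\Delta\phi=\phi-g$, this gives
\[
\dv Y=\pa_X\phi-\pa_Xg+\sum_i\pa_iX\cdot\nabla\pa_i\phi,\qquad\pa_iY^j-\pa_jY^i=\pa_iX\cdot\nabla\pa_j\phi-\pa_jX\cdot\nabla\pa_i\phi .
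\]
As $\Delta Y^j=\pa_j\dv Y+\sum_i\pa_i(\pa_iY^j-\pa_jY^i)$, we obtain
\begin{equation}\label{Y}
Y=(\Id-\Delta)^{-1}\big(Y+\dv M_1+\dv M_2\big),
\end{equation}
where $\|Y\|_{L^p}+\|M_1\|_{L^p}\leq C_{\mc X}N$ and $|M_2|\leq C|\nabla X|\,|\nabla^2\phi|$.

Choose $q\in[p,\infty[$ so large that $1/\tilde p:=1/p+1/q<1/d$. Then $\|M_2\|_{L^{\tilde p}}\leq C_{\mc X}N$. So \eqref{Y} bounds $Y$ by $C_{\mc X}N$ in $W^{1,p}+W^{1,\tilde p}\hookrightarrow L^\infty$.

Thus, at almost every point, the symmetric matrix $H:=\nabla^2\phi$ satisfies $|\tr H|+|HX|\leq C_{\mc X}N$ for all $X\in\mc X$. By non-degeneracy, there are orthonormal vectors $e_1,\dots,e_{d-1}$ which are combinations of the vectors $X$ with coefficients bounded by $C_{\mc X}$. Complete them to an orthonormal basis. By symmetry, all entries of $H$ in this basis, except the last diagonal one, are bounded by $C_{\mc X}N$. The trace controls the remaining entry. Hence $\|\nabla^2\phi\|_{L^\infty}\leq C_{\mc X}N$.

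It follows that $\|M_2\|_{L^p}\leq C_{\mc X}N$, and \eqref{Y} now bounds $Y$ in $W^{1,p}$.
\end{proof}

\subsection{Lagrangian coordinates}\label{ss:lagr}

From now on we fix a datum as in Theorem \ref{th:main}. Let $\eta\in\,]0,1/4]$ be so small that $|F-\Id|\leq2\eta$ implies $|1/\det F-1|\leq\veps$ for every matrix $F$. One more smallness condition on $\eta$, independent of the datum, is imposed in Proposition \ref{p:stab}.

We call a field $\ol u\in L^{r_1}_T(\LL)$ \emph{admissible} if $\|\nabla\ol u\|_{L^1_T(L^\infty)}\leq2\eta$. We then set
\[
\psi(t,y):=y+\int_0^t\ol u(\tau,y)\,d\tau,\qquad F:=\nabla\psi,\qquad J:=\det F .
\]
As $|F-\Id|\leq1/2$, each $\psi(t,\cdot)$ is a bi-Lipschitz map of $\R^d$ onto itself. We write $\ol f(t,y):=f(t,\psi(t,y))$. Then $\ol{\nabla f}=\nabla\ol f\,F^{-1}$, and the Lebesgue norms of $f$ and $\nabla f$ are uniformly equivalent to those of $\ol f$ and $\nabla\ol f$. This convention defines an Eulerian field $u$, whose flow is $\psi$. We define $\rho$ by $\ol\rho:=\rho_0/J$. Then, for all $q\in[p,\infty[\,$,
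\begin{equation}\label{rho}
|\rho-1|\leq4\veps,\qquad\|\rho-1\|_{L^\infty_T(L^p)}\leq C\big(\|\rho_0-1\|_{L^p}+\|\nabla\ol u\|_{L^1_T(L^p)}\big),\qquad\rho-1\in\mc C([0,T];L^q).
\end{equation}
For the last property, note that $\ol\rho-1\in\mc C([0,T];L^q)$ and that composition with $\psi^{-1}(t,\cdot)$ is strongly continuous in $t$ on $L^q$, by density of $\mc C_c(\R^d)$.

Changing variables in the integral against a test function, and using $\pa_tJ=J\,\ol{\dv u}$, gives two standard identities. First, if $H$ and one of the two divergences below are locally integrable, then
\begin{equation}\label{piola}
J\,\ol{\dv H}=\dv\big(JF^{-1}\ol H\big).
\end{equation}
Second, if $\ol f\in W^{1,1}([0,T];L^1_{\rm loc})$ and $\dot f$ denotes the Eulerian form of $\pa_t\ol f$, then
\begin{equation}\label{transp}
\pa_tf+\dv(fu)=\dot f+f\dv u .
\end{equation}
By smooth approximation, every $f\in W^{1,1}([0,T];L^1_{\rm loc})\cap L^2_T(W^{1,1}_{\rm loc})$ is of this type, with $\dot f=\pa_tf+u\cdot\nabla f$. Since $\dot\rho=-\rho\dv u$, for such $f$ we get
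\begin{equation}\label{cons}
\pa_t\rho+\dv(\rho u)=0,\qquad\pa_t(\rho f)+\dv(\rho fu)=\rho\dot f .
\end{equation}

\section{A priori estimates}\label{s:apriori}

In this section we define the map $\ol u\mapsto\ol U$ and show that it preserves a ball. We write $C_0$ for constants which may depend on the datum and on $\mc X_0$, but not on $T$ or on the radius $R$ of the ball.

\subsection{Reformulation of the system}

Given an admissible $\ol u$, with $u$ and $\rho$ as in Subsection \ref{ss:lagr}, consider the linear system
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\rho\,(\pa_t+u\cdot\nabla)\theta-\kappa\Delta\theta+\pi_1(\rho)\,\theta\dv u=\mc B(\nabla u),&&\theta(0)=\theta_0,\\
&\rho\,(\pa_t+u\cdot\nabla)U+\mc LU+\nabla P(\rho,\theta)=0,&&U(0)=u_0,
\end{aligned}\right.
\end{equation}
in the class
\begin{equation}\label{class}
\theta\in E^{s,p/2},\qquad U\in L^{r_1}_T(\LL),\qquad\pa_tU\in L^r_T(L^p).
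\end{equation}
By \eqref{cons}, when $U=u$ this system is equivalent to \eqref{NSF}.

To work with non-homogeneous spaces only, we set aside the low frequencies of $w_0$. Write $w_0=\ell+z_0$, with $\ell:=\sum_{j\leq0}\dot\Delta_jw_0$. Since $0<2-2/r<d/p-d/p_0<1$, Bernstein's inequalities give
\begin{equation}\label{low}
z_0\in B^{2-2/r}_{p,r},\qquad\ell\in\dot B^{2-2/r}_{p,r}\cap L^{p_0}\cap L^\infty,\qquad\nabla\ell\in W^{1,p}.
\end{equation}
The field $v:=-\nu^{-1}\nabla(\Id-\Delta)^{-1}P(\rho,\theta)$ satisfies $\mc Lv+\nabla P=-\nu v$. Hence, for $U=\ell+v+z$, the second equation of \eqref{lin} becomes
\begin{equation}\label{z}
\rho\,\pa_tz+\mc Lz+\rho\,u\cdot\nabla z=\nu v-\mc L\ell-\rho\,\pa_tv-\rho\,u\cdot\nabla(v+\ell),\qquad z(0)=z_0 .
\end{equation}
The next lemma controls the right-hand side.

\begin{lemma}\label{l:v}
Let $\ol u$ be admissible and let $\theta\in E^{s,p/2}$ with $\theta(0)=\theta_0$. Set $\omega(t):=1+\|\rho(t)-1\|_{L^p}+\|\theta(t)\|_{W^{1,p/2}}$. Then, for almost every $t$,
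\begin{equation}\label{v}
\|v\|_{W^{1,p}}\leq C\omega,\qquad\|\pa_tv\|_{L^p}\leq C\big(\|\pa_t\theta\|_{L^{p/2}}+\omega\,\|u\|_{\LL}\big).
\end{equation}
In particular $v\in L^{r_1}_T(W^{1,p})$ and $\pa_tv\in L^s_T(L^p)$. Moreover, $v(0)=v_0$.
\end{lemma}

\begin{proof}
The first bound follows from $\|P\|_{L^p}\leq C\omega$. By \eqref{transp},
\[
\pa_tP=-\dv(Pu)+(P-\rho\,\pa_\rho P)\dv u+\pi_1(\rho)\,(\pa_t\theta+u\cdot\nabla\theta).
\]
Since $|P-\rho\,\pa_\rho P|\leq C(1+|\theta|)$ and $L^p+L^{p/2}\hookrightarrow W^{-1,p}$, the right-hand side is bounded in $W^{-1,p}$ by $C(\|\pa_t\theta\|_{L^{p/2}}+\omega\|u\|_{\LL})$. This proves \eqref{v}. The time integrability follows from $s<r_1/2$ and $\omega\in L^{r_1}([0,T])$, see \eqref{emb-T}. Finally, $P\in\mc C([0,T];L^p+L^{p/2})$ by \eqref{rho}, so $v(0)=v_0$.
\end{proof}

\subsection{The invariant ball}

Define
\[
\mc N(\ol u):=\|\ol u\|_{L^{r_1}_T(\LL)}+\|\nabla\ol u\|_{L^a_T(L^\infty)}+\sum_{X_0\in\mc X_0}\|\nabla\pa_{X_0}\ol u\|_{L^r_T(L^p)},\qquad\mc K:=\{\ol u:\mc N(\ol u)\leq R\}.
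\]
We always assume that $T^{1-1/r}R\leq\eta$. By \eqref{order}, for $\ol u\in\mc K$ the three quantities above are then at most $\eta$ when measured in $L^1$ in time. In particular, $\ol u$ is admissible.

\begin{prop}\label{p:ball}
There is $R>0$ such that, for all small enough $T$ and all $\ol u\in\mc K$, the following properties hold.
\begin{itemize}
\item[(i)] For all $t\in[0,T]$, the family $\mc X_t$ defined from $\psi$ is non-degenerate and contained in $\LL$, and $\rho(t)\in\mathbb L^p_{\mc X_t}$.
\item[(ii)] System \eqref{lin} has a solution $(\theta,U)$ in the class \eqref{class}, with $U=\ell+v+z$ and $\|\theta\|_{E^{s,p/2}}+\|z\|_{E^{r,p}}\leq C_0$.
\item[(iii)] The field $\Phi(\ol u):=\ol U$ belongs to $\mc K$.
\end{itemize}
\end{prop}

\begin{proof}
Let $R$ be arbitrary for the moment.

\emph{Step 1: the vector fields and the density.} Let $X\in\mc X_t$ correspond to $X_0\in\mc X_0$. Then
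\[
\ol X=FX_0=X_0+\int_0^t\pa_{X_0}\ol u\,d\tau .
\]
So $\|\ol X\|_{L^\infty}\leq2\|X_0\|_{L^\infty}$ and $\|\nabla\ol X\|_{L^p}\leq\|\nabla X_0\|_{L^p}+\eta$. In particular, $X$ has a continuous representative. The singular values of $F$ are at least $1/2$, so $I(\mc X_t)\geq I(\mc X_0)/2$. Finally, $JF^{-1}\ol{\rho X}=\rho_0X_0$, and \eqref{piola} gives $J\,\ol{\dv(\rho X)}=\dv(\rho_0X_0)$. Together with \eqref{rho}, this proves (i) and the bound
\begin{equation}\label{geom}
\|X\|_{\LL}+1/I(\mc X_t)+\|\pa_X\rho\|_{L^p}+\|\rho-1\|_{L^p}\leq C_0\qquad\mbox{on }[0,T].
\end{equation}

\emph{Step 2: the temperature.} By \eqref{emb-T} and H\"older's inequality, the operator $K\theta:=\rho\,u\cdot\nabla\theta+\pi_1(\rho)\theta\dv u$ and the source term satisfy
\[
\|K\theta\|_{L^{r_1/2}_T(L^{p/2})}\leq CR\,\|\theta\|_{E^{s,p/2}},\qquad\|\mc B(\nabla u)\|_{L^{r_1/2}_T(L^{p/2})}\leq CR^2 .
\]
Replacing $r_1/2$ by $s$ gains the factor $T^{1/s-2/r_1}$. So, for $T$ small in terms of $R$, Lemma \ref{l:MR} gives a unique solution $\theta$ of the first equation in \eqref{lin}, and $\|\theta\|_{E^{s,p/2}}\leq C_0$.

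\emph{Step 3: the velocity.} In the same way, by \eqref{emb-u}, the map $z\mapsto\rho\,u\cdot\nabla z$ has norm at most $CRT^{1/r-2/r_1}$ from $E^{r,p}$ to $L^r_T(L^p)$. By Lemma \ref{l:v} and \eqref{low}, the right-hand side of \eqref{z} is bounded by $C_0(1+R)$ in $L^s_T(L^p)$, hence by $C_0(1+R)T^{1/r-1/s}$ in $L^r_T(L^p)$. For small $T$, Lemma \ref{l:MR} gives a unique solution $z$ of \eqref{z}, and $\|z\|_{E^{r,p}}\leq C_0$. By \eqref{emb-u}, \eqref{low} and \eqref{v}, we have $\|U\|_{L^{r_1}_T(\LL)}\leq C_0$ and $\pa_tU\in L^r_T(L^p)$. This proves (ii).

\emph{Step 4: Lipschitz and tangential bounds.} For almost every $t$ we have $\theta(t)\in W^{1,p}$. For $X\in\mc X_t$, formula \eqref{chain} then gives
\[
\pa_XP=\big(\pi_0'(\rho)+\theta\,\pi_1'(\rho)\big)\pa_X\rho+\pi_1(\rho)\,X\cdot\nabla\theta .
\]
By \eqref{geom} and Lemma \ref{l:stri} with $g=P$,
\begin{equation}\label{Lip-v}
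\|\nabla v\|_{L^\infty}+\|\nabla\pa_Xv\|_{L^p}\leq C_0\big(1+\|\theta\|_{W^{1,p}}\big).
\end{equation}
The right-hand side is bounded by $C_0$ in $L^a([0,T])$, by \eqref{emb-T}. For $w=\ell+z$ we have $\|\nabla w\|_{L^a_T(L^\infty)}\leq C_0$ by \eqref{emb-u}, and
\[
\|\nabla\pa_Xw\|_{L^p}\leq C_0\big(\|\nabla w\|_{L^\infty}+\|\nabla^2w\|_{L^p}\big),
\]
which is bounded by $C_0$ in $L^r([0,T])$. Since $\pa_{X_0}\ol U=\ol{\pa_XU}$, we conclude that $\mc N(\ol U)\leq C_0$. This last constant does not depend on $R$, so we take $R$ equal to it.
\end{proof}

\section{Proof of existence}\label{s:ex}

We first compare two solutions of \eqref{lin}. We then solve $\Phi(\ol u)=\ol u$, and finally check the time continuity of $\theta$ and $v$.

\subsection{Difference of solutions in Lagrangian coordinates}

We write $\de f:=f_1-f_2$. The hypotheses of the next statement are not symmetric in the two indices, which will be useful for uniqueness.

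\begin{prop}\label{p:stab}
If $\eta$ is small enough, then for each $M\geq1$ there is $T_M>0$ with the following property. Let $T\leq T_M$, let $\ol u_1$ and $\ol u_2$ be admissible, and let $(\theta_j,U_j)$ be corresponding solutions of \eqref{lin} in the class \eqref{class}. Pull each of them back by its own flow, and assume that
\begin{equation}\label{M}
\|(\nabla\ol u_1,\nabla\ol u_2,\ol\theta_2)\|_{L^{r_1}_T(L^p)}+\|(\nabla\ol u_2,\nabla\ol U_2)\|_{L^a_T(L^\infty)}+\|\ol\theta_2\|_{L^a_T(W^{1,p})}\leq M .
\end{equation}
Then
\[
\|\de\ol U\|_{L^a_T(\LL)}+\|\de\ol\theta\|_{L^a_T(L^p)}\leq\tfrac12\,\|\nabla\de\ol u\|_{L^a_T(L^p)} .
\]
\end{prop}

\begin{proof}
Let $\tau(H):=\mu(H+H^\top)+\lambda(\tr H)\Id$. Then $\mc LU=-\dv\tau(\nabla U)$, where the divergence acts on rows. Set
\[
\mathsf A(F)H:=J\,\tau(HF^{-1})F^{-\top}-\tau(H),\qquad\mathsf B(F):=\kappa\big(JF^{-1}F^{-\top}-\Id\big).
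\]
These coefficients are smooth in $F$ and vanish at $F=\Id$. By \eqref{piola}, system \eqref{lin} becomes
\begin{align*}
\rho_0\pa_t\ol\theta-\kappa\Delta\ol\theta&=\dv\big(\mathsf B(F)\nabla\ol\theta\big)+J\,\mc B(\nabla\ol u\,F^{-1})-J\,\pi_1(\rho_0/J)\,\ol\theta\,\tr(\nabla\ol u\,F^{-1}),\\
\rho_0\pa_t\ol U+\mc L\ol U&=\dv\big(\mathsf A(F)\nabla\ol U-J\,P(\rho_0/J,\ol\theta)\,F^{-\top}\big).
\end{align*}
Taking differences, we find
\[
\rho_0\pa_t\de\ol\theta-\kappa\Delta\de\ol\theta=\dv G_\theta+h,\qquad\rho_0\pa_t\de\ol U+\mc L\,\de\ol U=\dv G_U,
\]
where, with $C$ independent of $\eta$,
\begin{align*}
|G_\theta|&\leq C\big(\eta\,|\nabla\de\ol\theta|+|\de F|\,|\nabla\ol\theta_2|\big),\\
|h|&\leq C\big(|\nabla\ol u_1|+|\nabla\ol u_2|+|\ol\theta_2|\big)\big(|\nabla\de\ol u|+|\de\ol\theta|+|\de F|\,|\nabla\ol u_2|\big),\\
|G_U|&\leq C\big(\eta\,|\nabla\de\ol U|+|\de\ol\theta|+|\de F|\,(1+|\ol\theta_2|+|\nabla\ol U_2|)\big).
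\end{align*}
By \eqref{class} and \eqref{emb-T}, we have $\dot\theta_j\in L^s_T(L^{p/2})$ and $\dot U_j\in L^r_T(L^p)$. So $\de\ol\theta\in W^{1,1}([0,T];L^{p/2})$ and $\de\ol U\in W^{1,1}([0,T];L^p)$, and both vanish at $t=0$. As $a<r_1$, the quantities
\[
D_\theta:=\|\de\ol\theta\|_{L^a_T(W^{1,p/2})},\qquad D_U:=\|\de\ol U\|_{L^a_T(W^{1,p})},\qquad D:=\|\nabla\de\ol u\|_{L^a_T(L^p)}
\]
are finite. Let $\gamma:=1/b-1/a-1/r_1$, so that $0<\gamma<1-1/a$ by \eqref{ab}. Since $\de F=\int_0^t\nabla\de\ol u$,
\[
\|\de F\|_{L^\infty_T(L^p)}\leq T^\gamma D .
\]
In the bound for $h$, we put the first factor in $L^{r_1}_T(L^p)$ and the second in $L^a_T(L^p)$. H\"older's inequality gives
\begin{align*}
\|G_\theta\|_{L^a_T(L^{p/2})}+\|h\|_{L^b_T(L^{p/2})}&\leq C\eta D_\theta+CM^2T^\gamma(D+D_\theta),\\
\|G_U\|_{L^a_T(L^p)}&\leq C\eta D_U+CD_\theta+CMT^\gamma D .
\end{align*}
By Lemma \ref{l:div}, the left-hand sides control $D_\theta$ and $D_U$ respectively. We choose $\eta$ so that the terms containing it can be absorbed. For $M^2T^\gamma$ small, we then get $D_\theta\leq CM^2T^\gamma D$, and in turn $D_U\leq CM^2T^\gamma D$. The claim follows.
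\end{proof}

\subsection{The fixed point}\label{ss:fix}

Fix $\eta$ as in Proposition \ref{p:stab}, and then $R$ as in Proposition \ref{p:ball}. By the latter proposition and \eqref{emb-T}, there is $M$, independent of $T$, such that \eqref{M} holds whenever
\begin{equation}\label{cond}
\ol u_2\in\mc K,\quad(\theta_2,U_2)\mbox{ is given by Proposition \ref{p:ball}},\quad\|\nabla\ol u_1\|_{L^{r_1}_T(L^p)}\leq R+1 .
\end{equation}
Fix $T\leq T_M$ for which Proposition \ref{p:ball} holds.

The set $\mc K$ is closed in $L^a_T(\LL)$. Indeed, a convergent sequence has a subsequence which converges in $\LL$ for almost every $t$. The spatial norms in $\mc N$ are lower semicontinuous for this convergence, and Fatou's lemma applies. Thus $\Phi$ is a contraction of the non-empty complete metric space $\mc K$, and it has a fixed point $\ol u$.

For this field $U=u$, so $(\rho,u,\theta)$ solves \eqref{NSF}. The bound on $\rho$ and item (1) are in \eqref{rho}. Item (5) holds because $\ol u\in\mc K$. By the Cauchy-Lipschitz theorem, $\psi$ is then the unique flow of $u$, and the statements on $\mc X_t$ are Proposition \ref{p:ball}(i). Since $w=\ell+z$, item (4) follows from \eqref{trace}, \eqref{emb-u} and \eqref{low}. Item (2), except for continuity in $L^p$, follows from $\theta\in E^{s,p/2}$.

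\subsection{Time continuity}

By \eqref{rho}, if $\theta$ is continuous in $L^q$ on some time interval, with $q\in[p,\infty[\,$, then so is $P$, and $v$ is continuous in $W^{1,q}$ there. It therefore remains to study $\theta$, which solves
\[
\rho\dot\theta-\kappa\Delta\theta=f,\qquad\mbox{with}\qquad|f|\leq C|\nabla u|\big(|\nabla u|+|\theta|\big).
\]
We use a classical truncation argument.

\begin{lemma}\label{l:Lq}
Let $q\in[p,\infty[$ and $t_0\in[0,T[\,$. If $\theta(t_0)\in L^q$ and $f\in L^1([t_0,T];L^q)$, then $\theta\in\mc C([t_0,T];L^q)$.
\end{lemma}

\begin{proof}
For $k,n>0$, let $\beta$ be the even convex function with $\beta(0)=0$ and $\beta'(\xi)=q\min\{(\xi-k)_+,n\}^{q-1}$ for $\xi\geq0$. The function $\beta'$ is bounded, Lipschitz and zero near the origin, and $|\beta'|\leq q\beta^{1-1/q}$. Hence $e(t):=\int\rho\,\beta(\theta)\,dx=\int\rho_0\,\beta(\ol\theta)\,dy$ is absolutely continuous, and
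\[
e'=-\kappa\int\beta''(\theta)|\nabla\theta|^2+\int f\beta'(\theta)\leq Cq\,\|f\,\mathbf 1_{\{|\theta|>k\}}\|_{L^q}\,e^{1-1/q}.
\]
Integrating and letting $n\to\infty$, we obtain
\[
\sup_{[t_0,T]}\|(|\theta|-k)_+\|_{L^q}\leq C\Big(\|(|\theta(t_0)|-k)_+\|_{L^q}+\int_{t_0}^T\|f\,\mathbf 1_{\{|\theta|>k\}}\|_{L^q}\,dt\Big).
\]
The right-hand side tends to $0$ as $k\to\infty$. So the truncations $\max\{-k,\min\{\theta,k\}\}$ converge to $\theta$ in $L^q$, uniformly on $[t_0,T]$. They are bounded and continuous in $L^{p/2}$, hence continuous in $L^q$.
\end{proof}

We know that $\nabla u\in L^a_T(L^\infty)$ and $\nabla u,\theta\in L^{r_1}_T(L^p)$. So $f\in L^1_T(L^p)$ by \eqref{ab}, and Lemma \ref{l:Lq} gives $\theta\in\mc C([0,T];L^p)$.

For $q>p$, take any $t_0\in[0,T[$ such that
\[
z(t_0)\in B^{d/p}_{p,r_*}\qquad\mbox{and}\qquad\theta(t_0)\in B^{d/p}_{p/2,r_*}\cap L^\infty .
\]
Almost every $t_0$ qualifies, since $z(t_0)\in W^{2,p}$ and $\theta(t_0)\in W^{2,p/2}$ suffice. Under \eqref{extra}, so does $t_0=0$. We work on $[t_0,T]$ and note that $d/p=2-2/r_*$.

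By Step 2 of Proposition \ref{p:ball} and $r_*<r_1/2$, we have $\rho\,\pa_t\theta-\kappa\Delta\theta\in L^{r_*}(L^{p/2})$. Existence in $E^{r_*,p/2}$ and uniqueness in $E^{r,p/2}$, both from Lemma \ref{l:MR} with $K=0$, show that $\theta\in E^{r_*,p/2}$. Then \eqref{z} and \eqref{v} give $\rho\,\pa_tz+\mc Lz\in L^{r_*}(L^p)$, and likewise $z\in E^{r_*,p}$. By Lemma \ref{l:emb}, $\theta\in L^2(W^{1,p})$ and $\nabla z\in L^2(L^\infty)$. In view of \eqref{Lip-v}, both $\theta$ and $\nabla u$ belong to $L^2(L^p\cap L^\infty)$. Thus $f\in L^1(L^p\cap L^\infty)$, and Lemma \ref{l:Lq} gives $\theta\in\mc C([t_0,T];L^q)$ for all $q\in[p,\infty[\,$.

This completes the proof of the existence part of Theorem \ref{th:main}.

\section{Uniqueness}\label{s:un}

Uniqueness follows from Proposition \ref{p:stab} by a continuation argument. Let $(\rho_2,u_2,\theta_2)$ be the solution constructed above. Let $(\rho_1,u_1,\theta_1)$ be a weak solution on $[0,T']$ with the same datum, satisfying (1)--(5).

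By (4), $w_1-\ell=z_0+\int_0^t\pa_tw_1$ belongs to $L^{r_1}_{T'}(W^{1,p})$. With (3), this gives $u_1\in L^{r_1}_{T'}(\LL)$. By (5), the flow $\psi_1$ of $u_1$ is bi-Lipschitz, uniformly in time. So $\ol u_1:=u_1\circ\psi_1$ belongs to $L^{r_1}_{T'}(\LL)$, and $\nabla\ol u_1\in L^1_{T'}(L^\infty)$. The continuity equation with a velocity in $L^1_{T'}(W^{1,\infty})$ has only one bounded solution, so $\rho_1\circ\psi_1=\rho_0/\det\nabla\psi_1$.

Consider any interval $[0,t]$ on which $\ol u_1$ is admissible. There, $(\theta_1,u_1)$ belongs to the class \eqref{class}, by (2), (4) and Lemma \ref{l:v}. By \eqref{cons}, it solves the system \eqref{lin} associated with $\ol u_1$.

Let $t_0\in[0,T']$ be the largest time such that $(\ol u_1,\ol\theta_1)=(\ol u_2,\ol\theta_2)$ almost everywhere on $[0,t_0]\times\R^d$, and suppose that $t_0<T'$. Since $\ol u_2\in\mc K$, for $t>t_0$ close enough to $t_0$ we have
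\[
\|\nabla\ol u_1\|_{L^1_t(L^\infty)}\leq2\eta\qquad\mbox{and}\qquad\|\nabla\ol u_1\|_{L^{r_1}_t(L^p)}\leq R+1 .
\]
Hence $\ol u_1$ is admissible and \eqref{cond} holds on $[0,t]$. Proposition \ref{p:stab}, with $U_j=u_j$, gives
\[
\|\de\ol u\|_{L^a_t(\LL)}+\|\de\ol\theta\|_{L^a_t(L^p)}\leq\tfrac12\,\|\nabla\de\ol u\|_{L^a_t(L^p)} .
\]
So $\de\ol u$ and $\de\ol\theta$ vanish on $[0,t]$, which contradicts the choice of $t_0$. Therefore $t_0=T'$. The two flows then coincide, and so do the two solutions. Theorem \ref{th:main} is proved.

\appendix

\section{Integrability of the initial pressure}\label{app}

We justify Remark \ref{r:false}. Assume that $\pi_1(1)\neq0$, as for an ideal gas. By \eqref{hyp}, $1/s>2/r-1>1-d/p$. So we can choose $\gamma$ with
\[
0<\gamma<\min\Big\{\frac dp\,,\ \frac{2d}p-2+\frac2s\Big\}.
\]
Take a non-zero function $\chi\in\mc C^\infty_c(\R^d)$ with $\chi\geq0$, and set
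\[
\rho_0:=1,\qquad w_0:=0,\qquad\theta_0(x):=\sum_{j\geq0}2^{j\gamma}\chi(2^jx).
\]
The $j$-th term has norm $O(2^{j(\gamma-d/p)})$ in $L^p$ and $O(2^{j(\gamma+2-2/s-2d/p)})$ in $B^{2-2/s}_{p/2,s}$. Hence all the existence hypotheses hold, with $\mc X_0$ the canonical basis of $\R^d$.

On the other hand, $\|\theta_0\|_{L^q}\geq2^{j(\gamma-d/q)}\|\chi\|_{L^q}$ for every $j$. So $\theta_0\notin L^q$ when $q>d/\gamma$. Now
\[
\nu\dv v_0=\pi_1(1)\big(\theta_0-(\Id-\Delta)^{-1}\theta_0\big),
\]
and $(\Id-\Delta)^{-1}\theta_0\in W^{2,p}\subset L^q$. Thus $v_0\notin W^{1,q}$, and no solution with this datum has $v\in\mc C([0,T];W^{1,q})$.

\end{document}
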